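\documentclass[reqno,11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Berk}{\mathbf{P}^1}
\newcommand{\Aff}{\mathbf{A}^1}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ram}{\mathcal{R}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\diam}{\mathrm{diam}}

\title{The Berkovich Ramification Locus via Newton Polygons}
\author{Claude}
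\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Faber's theorem that every connected component of the Berkovich ramification locus of a rational function carries at least two critical points, counted with weights. The proof counts the zeros and poles of the derivative with a Newton polygon. The same tool gives his theorems on interior points and on total ramification.
\end{abstract}


\section{Introduction}

On the Riemann sphere, a rational function of degree $d$ is locally injective away from its $2d-2$ critical points. On the Berkovich projective line, local injectivity fails along whole segments, and sometimes along infinitely branched trees. Faber \cite{FaberI} showed that the critical points still control the topology of this larger set. This article gives a simpler proof of his result.

Fix a complete, algebraically closed, nontrivially valued non-Archimedean field $k$, with no restriction on its characteristic or residue characteristic. A nonconstant $\varphi\in k(z)$ acts on the Berkovich projective line $\Berk$ over $k$, and near a point $x$ it is $m_\varphi(x)$-to-one for some positive integer $m_\varphi(x)$. The points with $m_\varphi(x)>1$ form the \textbf{ramification locus} $\Ram_\varphi$. The main theorem of \cite{FaberI} reads as follows.

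\begin{thmA}[Connected Components]
For any nonconstant $\varphi\in k(z)$, the critical points in each connected component of $\Ram_\varphi$ have total weight at least $2$.\footnote{The \textbf{weight} of a critical point is the order of vanishing of the derivative there, computed in local coordinates on the source and target.} Consequently, the number of components is at most $\deg(\varphi)-1$.
\end{thmA}

Faber proves more precisely that the component containing $x$ has weight at least $2m_\varphi(x)-2$ \cite[Prop.~6.1]{FaberI}. We obtain this sharper form as well (Proposition~\ref{Prop: Weight}).

We know of two earlier approaches. Faber bounds the weight in each disk complementary to a component by means of the surplus multiplicity of that disk. His argument uses directional multiplicities, an extension of Rivera-Letelier's theorem on images of disks, and the formula expressing multiplicities through the reduction of $\varphi$. He then identifies surplus multiplicities with common factors of the reduced numerator and denominator, and reduces the Wronskian \cite[\S3]{FaberI}. Bojkovi\'c and Poineau \cite{BP} reprove the bound on the number of components and extend it to other curves, by an induction that relies on compatible triangulations of the source and target.

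We keep Faber's idea of cutting off the other components by disks, but need none of these tools. Two observations replace them. First, if $\varphi$ is one-to-one on a thin annulus around a disk, then the largest nonconstant term of its Laurent series has exponent $\pm1$. Differentiating shows that $\varphi'$ has no more zeros than poles in the disk. Second, we are free to choose coordinates in which $\varphi$ has $m_\varphi(x)$ simple poles close to $x$, one of them at infinity. The others are double poles of $\varphi'$, and they must be balanced by $2m_\varphi(x)-2$ zeros of $\varphi'$ outside the disks. Counting zeros and poles of a derivative in this way is a familiar device; see \cite{BIJL,RL26} in dynamics and \cite{Bojkovic,CTT} for Riemann--Hurwitz formulas. Our contribution is to notice that, with this choice of poles, its easiest case already proves the theorem.

Newton polygons also give the other two theorems from the introduction of \cite{FaberI}. The first concerns inseparable reduction, a notion due to Rivera-Letelier \cite{RL05} at type~II points and extended by Faber to all points (Definition~\ref{Def: Inseparable}).

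\begin{thmB}[Interior Points]
For any nonconstant $\varphi\in k(z)$, the following hold.
\begin{enumerate}
\item A point of $\Berk$ is interior to $\Ram_\varphi$ for the strong topology if and only if $\varphi$ has inseparable reduction there.
\item If $\varphi$ is inseparable, then $\Ram_\varphi=\Berk$. Otherwise $\Ram_\varphi$ has no interior point for the weak topology.
\end{enumerate}
\end{thmB}

The original proof starts from Rivera-Letelier's theorem for type~II points \cite[Prop.~10.2]{RL05}, and treats types~III and~IV by separate arguments. We use instead an auxiliary polynomial from Faber's sequel \cite[\S2]{FaberII}. Its relation to ramification is deduced there from Theorems~A and~B. We establish the necessary part of that relation directly, and Theorem~B then follows by continuity.

For the last statement, $\Hull(\Crit(\varphi))$ denotes the smallest closed connected set containing the critical points, and $\varphi$ is called \textbf{tame} when $\Ram_\varphi$ has finitely many branch points.

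\begin{thmC}[Totally Ramified Functions]
Suppose that $\varphi\in k(z)$ is nonconstant and that $m_\varphi(x)=\deg(\varphi)$ for some $x\in\Berk$. Then $\Ram_\varphi$ is connected. If $\varphi$ is also tame, then $\Ram_\varphi=\Hull(\Crit(\varphi))$.
\end{thmC}

Section~\ref{Sec: Conventions} fixes notation and states the textbook facts that we use. Section~\ref{Sec: Components} contains the whole proof of Theorem~A. Theorems~B and~C are proved in Sections~\ref{Sec: Interior} and~\ref{Sec: Total}. No result of \cite{FaberI}, \cite{FaberII} or \cite{BP} is used in the proofs.


\section{Notation and Conventions}
\label{Sec: Conventions}

\subsection{Non-Archimedean Fields}

Write $k^\circ$ for the valuation ring of $k$ and $\tilde k$ for the residue field. The field $\tilde k$ is infinite, and $|k^\times|$ is dense in the positive reals. The closed and open disks in $k$ with center $a$ and radius $r$ are $D(a,r)$ and $D(a,r)^-$. Any two disks are nested or disjoint.

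A nonzero rational function $h$ with no pole on an annulus or circle centered at $0$ has a Laurent expansion $\sum_{j\in\ZZ}a_jz^j$ there, which may be differentiated term by term. We call an index $j$ \textbf{dominant} at radius $s$ if it maximizes $|a_j|s^j$. The following is the usual statement about Newton polygons; compare \cite[Ch.~6]{Robert}.

\begin{prop}[Newton Polygon]
\label{Prop: Newton}
Let $s\in|k^\times|$, and let $h\in k(z)$ be nonzero with no pole on the circle $|z|=s$. The largest dominant index of $h$ at radius $s$ is the number of zeros minus the number of poles of $h$ in $D(0,s)$, counted with multiplicities. The smallest dominant index is the same count for $D(0,s)^-$. Their difference is therefore the number of zeros on the circle.
\end{prop}

\begin{proof}
Both indices are additive in products, by Gauss's lemma, and so are both counts. It is thus enough to consider constants and the functions $z-c$, for which the claim is clear.
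\end{proof}

\subsection{The Berkovich Projective Line}
\label{Sec: Line}

Our reference is \cite[Ch.~1--2]{BR}. We have $\Berk=\Aff\cup\{\infty\}$, where $\Aff$ consists of the multiplicative seminorms $h\mapsto|h(x)|$ on $k[z]$ extending the absolute value of $k$. For $a\in k$ and $r\geq0$, the point $\zeta_{a,r}$ assigns to $\sum h_j(z-a)^j$ the value $\max_j|h_j|r^j$. Every $x\in\Aff$ is the limit of the points $\zeta_{a_i,r_i}$ attached to a decreasing sequence of disks $D(a_i,r_i)$, and $\diam(x)=\lim r_i$. The points of $\PP^1(k)$ are called \textbf{classical}, and we set $\HH=\Berk\smallsetminus\PP^1(k)$. The points $\zeta_{a,r}$ with $r\in|k^\times|$ are of \textbf{type~II}. The Berkovich disks $\DD(a,r)$ and $\DD(a,r)^-$ are defined by $|(z-a)(x)|\leq r$ and $|(z-a)(x)|<r$.

The \textbf{weak topology} on $\Aff$ is generated by the functions $x\mapsto|h(x)|$; near $\infty$ one uses the coordinate $1/z$. Topological terms refer to it unless we say otherwise. Every nonempty open set contains infinitely many classical points. By factoring polynomials into linear factors, one sees that a neighborhood of $\zeta_{a,r}$, with $r>0$, contains
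\begin{itemize}
\item the annulus $\{z\in k: r<|z-a|<r'\}$ for some $r'>r$, and
\item all but finitely many of the disks $D(b,r)^-$ with $b\in D(a,r)$, when $r\in|k^\times|$.
\end{itemize}

The space $\Berk$ is a tree. Two points $x,y$ are joined by a unique segment $[x,y]$, and its interior $(x,y)$ consists of the points that separate $x$ from $y$. The connected components of the complement of a point are open. For $a\in k$ we have $(a,\infty)=\{\zeta_{a,r}:r>0\}$, and the component of $\Berk\smallsetminus\{\zeta_{a,r}\}$ containing $\infty$ is $\Berk\smallsetminus\DD(a,r)$.

The finer \textbf{strong topology} is needed only from Section~\ref{Sec: Interior} on. On $\Aff$ it is given by the tree metric in which $[\zeta_{a,s},\zeta_{a,r}]$ has length $|r-s|$, and near $\infty$ one again uses $1/z$. For this topology $\diam$ is continuous, $\HH$ is open, and the type~II points are dense. A strong neighborhood of a classical point contains infinitely many classical points.

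\subsection{Rational Functions}

From now on $\varphi\in k(z)$ has degree $d\geq1$. It is \textbf{separable} if $\varphi'\neq0$. In that case the set $\Crit(\varphi)$ of critical points is finite, and the weights add up to $2d-2$ by the Hurwitz formula. If $\varphi$ is inseparable, every classical point is critical, with infinite weight.

The multiplicity $m_\varphi$ extends the usual multiplicity on $\PP^1(k)$. All we need is its description as a local degree, which may be taken as its definition.

\begin{prop}[Local Degree, {\cite[Cor.~9.17]{BR}}]
\label{Prop: Degree}
Each $x\in\Berk$ has arbitrarily small open neighborhoods $U$ such that every classical point of $\varphi(U)$ has exactly $m_\varphi(x)$ preimages in $U$, counted with their usual multiplicities.
\end{prop}

Say that $\varphi$ is \textbf{univalent} on a subset of $\PP^1(k)$ if it takes each value at most once there, counted with multiplicities. Proposition~\ref{Prop: Degree} gives
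\begin{equation}
\label{Eq: Unramified}
x\notin\Ram_\varphi\iff\text{$\varphi$ is univalent on the classical points of some neighborhood of $x$.}
\end{equation}
Hence $\Ram_\varphi$ is closed. Its classical points are the critical points, so $\Ram_\varphi=\Berk$ when $\varphi$ is inseparable. Multiplicities and weights are unaffected by independent changes of coordinate, by elements of $\PGL_2(k)$, on the source and the target.


\section{Connected Components}
\label{Sec: Components}

We state the sharp estimate first and deduce Theorem~A from it.

\begin{prop}
\label{Prop: Weight}
Let $x\in\Ram_\varphi$, and let $X$ be its connected component in $\Ram_\varphi$. The critical points in $X$ have total weight at least $2m_\varphi(x)-2$.
\end{prop}

\begin{proof}[Proof of Theorem~A]
By the proposition, each component has weight at least $2$. If $\varphi$ is separable, the total weight is $2d-2$, so there are at most $d-1$ components. Otherwise $d\geq2$ and the only component is $\Berk$.
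\end{proof}

The proposition needs one lemma.

\begin{lem}
\label{Lem: Disk}
If $r>0$ and $\zeta_{a,r}\notin\Ram_\varphi$, then $\varphi'$ has no more zeros than poles in $D(a,r)$, counted with multiplicities.
\end{lem}

\begin{proof}
Translate so that $a=0$. By \eqref{Eq: Unramified}, $\varphi$ is univalent on an annulus $r<|z|<r'$. Decrease $r'$ so that $\varphi$ has no pole on the annulus, and expand $\varphi=\sum a_jz^j$ there. Decrease $r'$ again so that neither $\varphi-a_0$ nor $\varphi'$ has a zero on it. Fix a radius $s\in|k^\times|$ with $r<s<r'$.

By Proposition~\ref{Prop: Newton}, the function $\varphi-a_0$ has a single dominant index $n$, and $n\neq0$. Choose $b\in k$ with $|b|=|a_n|s^n$. The dominant indices of $\varphi-a_0-b$ are $0$ and $n$, so $\varphi$ takes the value $a_0+b$ exactly $\max\{n,-n\}$ times on the circle $|z|=s$. Univalence forces $n=\pm1$.

Thus $n$ has absolute value $1$ in $k$, while every integer has absolute value at most $1$. It follows that $n-1$ is the only dominant index of $\varphi'=\sum ja_jz^{j-1}$. The number of zeros minus the number of poles of $\varphi'$ in $D(0,s)$ is therefore $n-1\leq0$. All of these zeros and poles lie in $D(0,r)$.
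\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: Weight}]
If $\varphi$ is inseparable, then $X=\Berk$ has infinite weight. So assume that $\varphi$ is separable, and put $m=m_\varphi(x)$.

For each critical point $c\notin X$, the segment $(c,x)$ contains a point $\xi_c\notin\Ram_\varphi$. Let $V_c$ be the component of $\Berk\smallsetminus\{\xi_c\}$ containing $x$. Let $V$ be the intersection of these finitely many sets, with $V=\Berk$ if there are none. Then $V$ is an open neighborhood of $x$, and every critical point in $V$ belongs to $X$.

Choose $U\subset V$ as in Proposition~\ref{Prop: Degree}. Among the infinitely many classical points of $\varphi(U)$, pick one that is not a critical value. It has $m$ distinct preimages in $U$. Change coordinates on the target so that this value is $\infty$, and on the source so that one of these preimages is $\infty$. Now all poles of $\varphi$ are simple. Since $\varphi$ has a simple pole at $\infty$, the value $\varphi'(\infty)$ is finite and nonzero, and so $\varphi'$ has equally many zeros and poles in $k$.

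As $\infty\in V$, each $\xi_c$ separates $c$ from $\infty$. Hence $\xi_c=\zeta_{c,r_c}$ and $V_c=\Berk\smallsetminus\DD(c,r_c)$ for some $r_c>0$. The set $k\smallsetminus V$ is the disjoint union of the maximal disks among the $D(c,r_c)$, and in each of them $\varphi'$ has no more zeros than poles (Lemma~\ref{Lem: Disk}). Therefore $\varphi'$ has at least as many zeros as poles in $k\cap V$.

The $m-1$ finite poles of $\varphi$ in $U$ are double poles of $\varphi'$, so $\varphi'$ has at least $2m-2$ zeros in $k\cap V$. Each zero is a critical point whose weight is its order, and it lies in $X$ by the choice of $V$.
\end{proof}

\begin{remark}
Faber also shows that, in degree $d$, every number $n$ of components with $1\leq n<d$ occurs \cite[\S6]{FaberI}. Here is a short example. It uses a standard fact that we need nowhere else: if a function has nonconstant reduction, its multiplicity at $\zeta_{0,1}$ is the degree of the reduction \cite[Ch.~9]{BR}. Take positive integers $e_1,\dots,e_n$ with sum $d-1$, elements $a_1,\dots,a_n\in k^\circ$ with distinct residues, and $t\in k$ with $0<|t|<1$. The function
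\[
\varphi(z)=z+\sum_{i=1}^n\frac{t}{(z-a_i)^{e_i}}
\]
has degree $d$ and reduction $z$, so $\zeta_{0,1}\notin\Ram_\varphi$. If $t_i^{e_i+1}=t$, then $t_i^{-1}(\varphi(a_i+t_iz)-a_i)$ reduces to $z+z^{-e_i}$, so $m_\varphi(\zeta_{a_i,|t_i|})=e_i+1$. These $n$ points are separated by $\zeta_{0,1}$, and hence lie in distinct components. By Proposition~\ref{Prop: Weight} those components use up the total weight $\sum2e_i=2d-2$, and there can be no other.
\end{remark}


\section{Inseparable Reduction and Interior Points}
\label{Sec: Interior}

This section is independent of the previous one. We express inseparable reduction as a strict inequality for a strongly continuous function, and then compare that function with $\Ram_\varphi$ at type~II points.

\begin{define}[{\cite[\S5]{FaberI}}]
\label{Def: Inseparable}
If $x$ is of type~II, change coordinates so that $x=\varphi(x)=\zeta_{0,1}$. Then $\varphi=f/g$ for coprime polynomials $f,g$ with coefficients in $k^\circ$ whose reductions have nonconstant quotient $\tilde f/\tilde g\in\tilde k(z)$ \cite[Lem.~2.17]{BR}. One says that $\varphi$ has \textbf{inseparable reduction} at $x$ if $\tilde f/\tilde g$ is inseparable; the choice of coordinates does not matter. For any other $x\in\HH$, take a complete algebraically closed extension $K/k$ over which a sequence of disks defining $x$ defines a type~II point $x_K$, and apply the definition at $x_K$. At a classical point, inseparable reduction means that $\varphi$ is inseparable.
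\end{define}

Write $\varphi=f/g$ with $f,g\in k[z]$ coprime. Following \cite[\S2.1]{FaberII}, consider the nonzero polynomial
\[
A(z,w)=\frac{f(w+z)g(w)-f(w)g(w+z)}{z}=\sum_{\ell\geq0}A_\ell(w)z^\ell .
\]
For $w\in k$, the roots of $zA(z,w)$ are the solutions $z\in k$ of $\varphi(w+z)=\varphi(w)$, with their multiplicities. The roots of $A_0=f'g-fg'$ are the finite critical points. For $x\in\HH$, set
\[
M(x)=\max_{\ell\geq0}|A_\ell(x)|\,\diam(x)^\ell>0,
\qquad
\delta(x)=\frac{|A_0(x)|}{M(x)}.
\]
The function $\delta:\HH\to[0,1]$ is strongly continuous and does not depend on the choice of $f$ and $g$.

\begin{remark}
The function $\delta$ is a form of the different studied in \cite{CTT}, and a variant of Faber's visible ramification. The next two lemmas correspond to parts of \cite[Props.~2.2 and~2.3]{FaberII}, and the comparison of $|A_\ell(w)|$ with $|A_\ell(x)|$ below is taken from there. The difference is that our proofs do not presuppose Theorems~A and~B.
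\end{remark}

\begin{lem}
\label{Lem: Criterion}
The function $\varphi$ has inseparable reduction at $x\in\HH$ if and only if $\delta(x)<1$.
\end{lem}

\begin{proof}
By the formulas of \S\ref{Sec: Line}, passing from $x$ to $x_K$ changes neither the diameter nor the seminorm of a polynomial over $k$. So we may assume that $x=\zeta_{a,|t|}$ with $t\in k^\times$. Replacing $\varphi(z)$ by $\varphi(a+tz)$ replaces $x$ by $\zeta_{0,1}$ and $A_\ell(w)$ by $t^{\ell+1}A_\ell(a+tw)$. A change of coordinate on the target multiplies $A$ by a nonzero constant, namely its determinant. Neither operation alters $\delta(x)$, so we may take $x=\varphi(x)=\zeta_{0,1}$, with $f,g$ as in Definition~\ref{Def: Inseparable}.

Since $\tilde f/\tilde g$ is nonconstant, $A$ has nonzero reduction, and so $M(x)=1$. Thus $\delta(x)<1$ if and only if $\tilde f'\tilde g-\tilde f\tilde g'=0$, which says that $\tilde f/\tilde g$ is inseparable.
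\end{proof}

\begin{lem}
\label{Lem: Type II}
Let $x=\zeta_{a,r}$ be a point of type~II.
\begin{enumerate}
\item\label{Item: Ramified} If $\delta(x)<1$, then $x\in\Ram_\varphi$.
\item\label{Item: Unramified} If $D(a,r)^-$ contains no critical point, then $\DD(a,\delta(x)r)^-$ is disjoint from $\Ram_\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
For a polynomial $h$ and $w\in D(a,r)$, factoring $h$ shows that $|h(w)|\leq|h(x)|$, with equality if $h$ has no root in $D(w,r)^-$.

(\ref{Item: Ramified}) Any neighborhood of $x$ contains a disk $D(w,r)^-\subset D(a,r)$ in which no nonzero $A_\ell$ has a root. Then $|A_\ell(w)|=|A_\ell(x)|$ for all $\ell$. As $\delta(x)<1$, the index $0$ is not dominant for $A(\cdot,w)$ at radius $r$. By Proposition~\ref{Prop: Newton}, this polynomial has a root in $D(0,r)^-$. So $\varphi$ is not univalent on $D(w,r)^-$, and $x\in\Ram_\varphi$ by \eqref{Eq: Unramified}.

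(\ref{Item: Unramified}) Let $w\in D(a,r)^-$ and $|z|<\delta(x)r$. For every $\ell\geq1$,
\[
|A_\ell(w)z^\ell|\leq M(x)\left(\frac{|z|}{r}\right)^{\ell}<M(x)\delta(x)=|A_0(x)|=|A_0(w)|.
\]
Hence $A(z,w)\neq0$. It follows that $\varphi$ is univalent on $D(a,\delta(x)r)^-$, and \eqref{Eq: Unramified} applies at every point of the open set $\DD(a,\delta(x)r)^-$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
If $\varphi$ is inseparable, then $\Ram_\varphi=\Berk$ and $\delta=0$, so both assertions hold. Suppose that $\varphi$ is separable. Then $\Ram_\varphi$ has only finitely many classical points. Its weak interior is therefore empty, and its strong interior contains no classical point. By Lemma~\ref{Lem: Criterion}, it remains to show that $x\in\HH$ is a strong interior point exactly when $\delta(x)<1$.

The set $\{\delta<1\}$ is strongly open. Its type~II points are dense in it, and they lie in the closed set $\Ram_\varphi$ by Lemma~\ref{Lem: Type II}(\ref{Item: Ramified}). So the whole set lies in the strong interior of $\Ram_\varphi$.

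Now let $\delta(x)=1$, and take type~II points $x_i=\zeta_{a_i,r_i}$ converging strongly to $x$. Since $\tilde k$ is infinite, we can choose the centers so that $D(a_i,r_i)^-$ contains no critical point. By Lemma~\ref{Lem: Type II}(\ref{Item: Unramified}), the point $\zeta_{a_i,s}$ is outside $\Ram_\varphi$ whenever $s<\delta(x_i)r_i$. The distance from $x_i$ to the complement of $\Ram_\varphi$ is thus at most $(1-\delta(x_i))r_i$, which tends to $0$. Hence $x$ is not a strong interior point.
\end{proof}


\section{The Locus of Total Ramification}
\label{Sec: Total}

The connectedness in Theorem~C comes from Proposition~\ref{Prop: Weight}, and the statement about tame functions from Lemma~\ref{Lem: Type II}.

\begin{proof}[Proof of Theorem~C]
The sets $\Ram_\varphi$ and $\Hull(\Crit(\varphi))$ are both empty if $d=1$, and both equal $\Berk$ if $\varphi$ is inseparable. Assume that $\varphi$ is separable and $d\geq2$. By Proposition~\ref{Prop: Weight}, the component containing a point of multiplicity $d$ carries the entire weight $2d-2$. By Theorem~A there is no other component. So $\Ram_\varphi$ is connected. It is also closed and contains the critical points, and hence it contains $\Hull(\Crit(\varphi))$.

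Suppose that $\varphi$ is tame. A nonempty strong open subset of $\Ram_\varphi$ would contain infinitely many type~II points, each of them a branch point of $\Ram_\varphi$. The strong interior is therefore empty, and $\delta=1$ on $\HH$ by Theorem~B and Lemma~\ref{Lem: Criterion}. This holds in any coordinate, and we choose one in which $\infty$ is critical.

Let $y\notin\Hull(\Crit(\varphi))$. Since the hull is closed, the segment $(y,\infty)$ contains a type~II point outside it. Write this point as $\zeta_{a,r}$, with the center chosen so that $y\in\DD(a,r)^-$. The disk $D(a,r)^-$ contains no critical point $c$, since otherwise $\zeta_{a,r}\in[c,\infty]\subset\Hull(\Crit(\varphi))$. Lemma~\ref{Lem: Type II}(\ref{Item: Unramified}) now shows that $y\notin\Ram_\varphi$.
\end{proof}


\end{document}
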